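\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Fbar}{\bar F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\ainv}{a^{\leftarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Fast and Slow Survival in Killed Branching Random Walks\\ with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
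Consider a branching random walk killed below the barrier $a(n/m)$, where $a$ is the inverse-tail scale of a heavy-tailed displacement law. Samanta and Roy found its cloud, burst and sustainable speeds for $m>4$, assuming a finite offspring variance, a left-tail bound, a two-sided tail calibration and a one-big-jump condition. These hypotheses exclude lognormal and Weibull tails.

We determine the three speeds without any of the four hypotheses, for every scale $a$ that varies regularly with index $p>1$ or varies rapidly, and for every $m$ at which survival is possible. There are two ways to survive, a fast one and a slow one, each with explicit speeds. For rapidly varying $a$ the fast speeds are those of Samanta and Roy. For Weibull tails they depend on $p$.

Slow survival has probability zero for all but countably many $m$. This is optimal: the formulas of Samanta and Roy can fail on any prescribed countable subset of $(4,\infty)$ if only the calibration, or only the one-big-jump condition, is dropped. Under a mild local regularity condition no supercritical $m$ is exceptional. This condition follows from their hypotheses, and it also holds for Weibull, lognormal and all log-Weibull tails, which answers one of their questions.
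\end{abstract}

\tableofcontents

\section{Introduction}

Let a branching random walk have mean offspring $\mu>1$, and let $a(t)$ be the size of a displacement whose probability is $\mu^{-t+o(t)}$. Remove every particle of generation $n$ that lies below $a(n/m)$. When the displacements are heavy-tailed this barrier is superlinear, and a line of descent can stay above it only by making larger and larger jumps. For a class of tails that includes the regularly varying ones, Samanta \cite{S} showed that the survival threshold is $m=4$. Under four further hypotheses, Samanta and Roy \cite[Theorem~1.1]{SR} then proved that for $m>4$, almost surely on survival,
\begin{equation}\label{eq:SR}
s_{\rm cloud}=s_{\rm burst}=\gamma(m):=\frac{1+\sqrt{1-4/m}}2,
\qquad s_{\rm sust}=\frac14 .
\end{equation}
The speeds are defined in \eqref{eq:speeds} below.

It is natural to expect that \eqref{eq:SR} needs none of the further hypotheses. We show that this is true outside a countable set of values of $m$, and false in general. At an exceptional value the process can survive with
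\[
s_{\rm cloud}=s_{\rm burst}=1-\gamma(m),\qquad s_{\rm sust}=\frac1m,
\]
and no third behaviour occurs. The same picture holds, with different constants, for Weibull tails.

\subsection{Model and main results}

Let $\T$ be a Galton--Watson tree whose offspring variable $\xi$ satisfies
\begin{equation}\tag{GW1}\label{GW1}
\mu:=\E\xi\in(1,\infty).
\end{equation}
The vertices other than the root carry independent copies $X_v$ of a real random variable $X$, independent of $\T$. The position $S(v)$ is the sum of the displacements on the path from the root to $v$, and $|v|$ is the generation of $v$. Along a given path, $X_j$ and $S_j$ denote the displacement and the position in generation $j$. The first $n$ generations generate the $\sigma$-field $\cF_n$.

Put $\Fbar(x)=\P(X\ge x)$. Let $a:(0,\infty)\to\R$ be nondecreasing and unbounded, with
\begin{equation}\tag{C2}\label{C2}
\log_\mu\Fbar(a(t))=-t+o(t),\qquad t\to\infty,
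\end{equation}
and suppose that for some $p\in(1,\infty]$,
\begin{equation}\tag{V}\label{V}
\lim_{t\to\infty}\frac{a(\lambda t)}{a(t)}=\lambda^p\qquad\text{for every }\lambda>1 .
\end{equation}
\emph{Conditions \eqref{GW1}, \eqref{C2} and \eqref{V} are assumed throughout.} Nothing is assumed about the left tail. The setting of \cite{S,SR} is part of the case $p=\infty$, and a Weibull tail $\exp(-x^\alpha)$ with $\alpha<1$ has $p=1/\alpha$.

Let $b_n=a(n/m)$. A vertex $v$ is \emph{alive} if $S_j\ge b_j$ for $1\le j\le|v|$ along its path. Let $A_n$ be the number of alive vertices in generation $n$, and $M_n$ their largest position. A ray, that is, an infinite path from the root, is \emph{surviving} if all its vertices are alive. Let $\cS=\cS(m)$ be the event that a surviving ray exists, and $\Theta(m)=\P(\cS(m))$. With $\ainv(x)=\inf\{t>0:a(t)\ge x\}$, define on $\cS$
\begin{equation}\label{eq:speeds}
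\begin{gathered}
s_{\rm cloud}=\limsup_{n\to\infty}\frac{\ainv(M_n)}n,\\
s_{\rm burst}=\sup_\zeta\limsup_{n\to\infty}\frac{\ainv(S_n(\zeta))}n,\qquad
s_{\rm sust}=\sup_\zeta\liminf_{n\to\infty}\frac{\ainv(S_n(\zeta))}n,
\end{gathered}
\end{equation}
where $\zeta$ ranges over the surviving rays.

For $r>1$ let
\begin{equation}\label{eq:psi}
\varphi(r)=(r^p-1)^{1/p},\qquad \chi(r)=\frac{\varphi(r)}{r-1},\qquad \psi(r)=r\chi(r),
\end{equation}
with $\varphi(r)=r$ if $p=\infty$. By Lemma~\ref{lem:calculus}, $\chi$ decreases strictly from $\infty$ to $1$, while $\psi$ decreases strictly from $\infty$ on $(1,r_c]$ and increases strictly to $\infty$ on $[r_c,\infty)$. Here $r_c>1$ solves $r+r^{-p}=2$. Put $m_c=\psi(r_c)$. For $m\ge m_c$, let
\[
q=q(m)\le Q=Q(m)\quad\text{be the solutions of}\quad\psi(r)=m .
\]
If $p=\infty$, then $m_c=4$, $Q/m=1-1/Q=\gamma(m)$ and $q/m=1-1/q=1-\gamma(m)$. We split the survival event into \emph{fast} and \emph{slow} survival:
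\[
\cS^+=\cS\cap\{s_{\rm cloud}>q/m\},\qquad \cS^-=\cS\setminus\cS^+ .
\]

\begin{theorem}[The two phases of survival]\label{thm:main}
If $m<m_c$, then $\P(\cS)=0$. For $m\ge m_c$ the following hold.
\begin{enumerate}
\item $\P(\cS^+)>0$ if and only if $m>m_c$. Almost surely on $\cS^+$,
\[
\lim_{n\to\infty}\frac{\ainv(M_n)}n=s_{\rm burst}=\frac Qm,\qquad
s_{\rm sust}=\frac1{m_c},\qquad
\lim_{n\to\infty}\frac{\log_\mu A_n}n=1-\frac1Q .
\]
\item Almost surely on $\cS^-$,
\[
s_{\rm cloud}=s_{\rm burst}=\frac qm,\qquad
s_{\rm sust}=\frac1m,\qquad
\limsup_{n\to\infty}\frac{\log_\mu A_n}n=1-\frac1q .
\]
\item $\P(\cS^-)\le\Theta(m)-\Theta(m-)$, with equality if $a$ is continuous and $X$ has no atoms. In particular, the exceptional set
\[
\mathcal E=\{m>m_c:\P(\cS^-(m))>0\}
\]
is at most countable.
\end{enumerate}
\end{theorem}

For $p=\infty$, \eqref{eq:SR} therefore holds almost surely on survival for every $m\in[4,\infty)\setminus\mathcal E$, the critical value included. The next result removes the exceptional set under two local conditions, stated in Section~\ref{sec:assumptions}.

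\begin{theorem}[Absence of slow survival]\label{thm:regular}
Under Assumptions~\ref{ass:tail} and~\ref{ass:shape}, $\mathcal E$ is empty. Hence, for every $m>m_c$, the formulas of Theorem~\ref{thm:main}(i) hold almost surely on $\cS$.
\end{theorem}

By Lemma~\ref{lem:implies}, this contains Theorems 1.1--1.3 of \cite{SR}. Without local conditions, countability cannot be improved.

\begin{theorem}[Slow survival on any countable set]\label{thm:example}
Let $E\subset(4,\infty)$ be countable. There are two models with $p=\infty$ and $E\subset\mathcal E$. The first satisfies every hypothesis of \cite[Theorem~1.1]{SR} except the calibration \eqref{CAL}. The second satisfies every hypothesis except the one-big-jump condition \eqref{BJ}, and has $\Fbar(a(t))=\mu^{-t}$ for all $t>0$.
\end{theorem}

We also obtain the speeds of the walk without a barrier, defined by \eqref{eq:speeds} with every vertex declared alive.

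\begin{corollary}[Speeds without killing]\label{cor:free}
Almost surely on the event that $\T$ is infinite, the walk without killing has $s_{\rm cloud}=s_{\rm burst}=1$ and $s_{\rm sust}=1/m_c$.
\end{corollary}

\subsection{The mechanism behind the two phases}

By \eqref{V}, jumps $a(y_1),\dots,a(y_k)$ add up to roughly $a(\|y\|_p)$. Consider a ray that jumps in the generations $t_i=r^i$. Between two jumps a particle produces about $\mu^{t_i-t_{i-1}}$ descendants, so one of them can jump by $a((1-1/r)t_i)$. On the scale $\ainv$, the height of the ray between $t_i$ and $t_{i+1}$ is then
\begin{equation}\label{eq:geometric}
\Bigl(1-\frac1r\Bigr)t_i\,\bigl\|(1,r^{-1},r^{-2},\dots)\bigr\|_p=\frac{r\,t_i}{\psi(r)}=\frac{t_{i+1}}{\psi(r)} .
\end{equation}
Such a ray clears the barrier when $q<r<Q$. The best peaks come from $r$ near $Q$, and the best troughs from $r=r_c$.

A ray with $r=q$ has no margin on the exponential scale, so \eqref{C2} cannot tell whether it is able to speed up. The next theorem shows that these are the only rays that need a finer analysis. Define the \emph{mark} of a displacement, and its truncation in generation $j$, by
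\begin{equation}\label{eq:marks}
T_j=\max\bigl(\{k\in\N:X_j\ge a(k)\}\cup\{0\}\bigr),\qquad Z_j=T_j\1\{T_j>\log j\},
\end{equation}
where $\N=\{1,2,\dots\}$. We write $T$ for the mark of $X$.

\begin{theorem}[Rigidity of slow rays]\label{thm:rigid}
Let $m\ge m_c$. Almost surely, every surviving ray with $\limsup_n\ainv(S_n)/n\le q/m$ has generations $t_1<t_2<\cdots$ such that
\begin{gather}
\frac{t_{i+1}}{t_i}\to q,\qquad \frac{T_{t_i}}{t_i}\to1-\frac1q,\qquad
\sum_{j\le n,\ j\notin\{t_1,t_2,\dots\}}Z_j=o(n),\label{eq:rigid1}\\
\ainv(S_{t_i-1})\sim\frac{t_i}m,\qquad \ainv(S_{t_i})\sim\frac{q\,t_i}m .\label{eq:rigid2}
\end{gather}
\end{theorem}

A surviving ray satisfying \eqref{eq:rigid1} and \eqref{eq:rigid2} will be called \emph{rigid}.

\subsection{Assumptions and examples}\label{sec:assumptions}

The two assumptions below are used only for Theorem~\ref{thm:regular}. The first is a one-sided local form of \eqref{C2}. It holds automatically when $\Fbar(a(t))=\mu^{-t}$.

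\begin{assumption}[No abrupt drop of the tail]\label{ass:tail}
For every $\varepsilon>0$ there is $L$ such that
\[
\Fbar(a(t+d))\ge\mu^{-(1+\varepsilon)d}\,\Fbar(a(t))\qquad\text{for all }t,d\ge L .
\]
\end{assumption}

The second excludes long flat stretches of the barrier. Call $a$ \emph{almost convex} if for some $L$,
\begin{equation}\tag{AC}\label{AC}
a(t+d+L)-a(t)\ge a(u+d)-a(u)\qquad\text{for all }t\ge u\ge L,\ d\ge0 .
\end{equation}
Eventually convex functions have this property. We also recall from \cite{S,SR} the condition
\begin{equation}\tag{C3}\label{C3}
\log_\mu\Fbar\bigl(a(t/r)/t\bigr)=-t/r+o(t)\qquad\text{for every }r>0 .
\end{equation}

\begin{assumption}[Shape of the barrier]\label{ass:shape}
One of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $a$ is almost convex, and either $p<\infty$ or \eqref{C3} holds;
\item $a$ is eventually convex and $\log a$ is eventually concave.
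\end{enumerate}
\end{assumption}

For comparison, \cite[Theorem~1.1]{SR} takes $m>4$ and a strictly increasing $a$ with $a(t)/t\to\infty$, and assumes \eqref{GW1}, \eqref{C2} and \eqref{C3}. Its four further hypotheses are that $\E\xi^2<\infty$, that $\sum_n n\P(X<-cb_{n-1}/n)<\infty$ for every $c>0$, and that
\begin{gather}
\Fbar(a(t))\asymp\mu^{-t}\qquad\text{as }t\to\infty,\tag{CAL}\label{CAL}\\
\sum_{n>L}\mu^n\,\P\Bigl(X_1+\dots+X_n\ge b_n,\ \max_{j\le n}X_j<b_{n-L}\Bigr)<\infty\qquad\text{for some }L .\tag{BJ}\label{BJ}
\end{gather}

\begin{lemma}\label{lem:implies}
Conditions \eqref{C2} and \eqref{C3} imply \eqref{V} with $p=\infty$. If also \eqref{CAL} holds, and \eqref{BJ} holds for some $m>4$, then Assumptions~\ref{ass:tail} and~\ref{ass:shape} hold.
\end{lemma}

The proof is in the appendix. In each of the following examples $a$ is eventually convex and Theorem~\ref{thm:regular} applies, whatever the left tail and the offspring variance.
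\begin{enumerate}
\item Let $\Fbar(x)\asymp\exp\{-(\log x)^\alpha\}$ with any $\alpha>0$, and $a(t)=\exp\{(t\log\mu)^{1/\alpha}\}$. Then \eqref{eq:SR} holds for every $m>4$. The case $\alpha>1$ was left open in \cite[Section~7(iv)]{SR}.
\item The same is true for the standard lognormal law with $a(t)=\exp\sqrt{2t\log\mu}$. Here $\Fbar(a(t))\asymp t^{-1/2}\mu^{-t}$, so \eqref{CAL} fails but Assumption~\ref{ass:tail} holds.
\item Let $\Fbar(x)\asymp\exp(-x^\alpha)$ with $0<\alpha<1$, and $a(t)=(t\log\mu)^{1/\alpha}$. For instance, if $\alpha=1/2$, then $m_c=((1+\sqrt5)/2)^{5/2}$ and $Q$ is the largest root of $r^2(r+1)=m^2(r-1)$.
\end{enumerate}

\subsection{Comparison with literature}

The three speeds originate in work of Lyons and Pemantle \cite{LP} and of Benjamini and Peres \cite{BP}. Barrier problems with light tails are treated in \cite{BLSW,GHS,J}. Without killing, the maximum was studied by Durrett \cite{D} for regularly varying tails, and by Gantert \cite{G} and Dyszewski, Gantert and H\"ofelsauer \cite{DGH} for Weibull tails. The value $s_{\rm cloud}=1$ in Corollary~\ref{cor:free} agrees with the law of large numbers in \cite{G}. The introduction of \cite{SR} reports, citing \cite{G}, that all three speeds agree for such tails. With the definitions \eqref{eq:speeds}, Corollary~\ref{cor:free} shows that the sustainable speed is strictly smaller.

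The closest works are \cite{S,SR}, and we use several of their ideas. The ratio studied in Section~\ref{sec:geometry} is an $\ell^p$ counterpart of their ratio of record times. The block construction in Section~\ref{sec:speeds} follows \cite{S}, which in turn credits \cite{G}. From \cite{SR} we take the use of L\'evy's zero--one law, the bound on the population by means of the maximum, and the idea of leaving the ratio $q$ through geometrically growing delays. In \cite{SR} the starting points for these delays are located up to bounded errors, and this is where \eqref{CAL} and \eqref{BJ} enter. We replace that step by Theorem~\ref{thm:rigid} and a comparison of survival probabilities. The proofs below do not rely on the theorems of \cite{S,SR}.

Section~\ref{sec:strategy} outlines the arguments. Section~\ref{sec:geometry} proves the upper bounds and Theorem~\ref{thm:rigid}. Theorem~\ref{thm:main} and Corollary~\ref{cor:free} are proved in Section~\ref{sec:speeds}, Theorem~\ref{thm:regular} in Section~\ref{sec:instability}, and Theorem~\ref{thm:example} in Section~\ref{sec:examples}. Section~\ref{sec:discussion} lists what remains open.

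\section{Strategy of proofs}\label{sec:strategy}

\noindent\textbf{Cost and height.}
The cost of a path is the $\ell^1$ norm of its truncated marks, and its height is controlled by their $\ell^p$ norm. A first-moment bound shows that no path of length $n$ costs more than $n+o(n)$. A deterministic argument then confines $m$ times the ratio of height to cost asymptotically to $[q,Q]$. The upper end bounds the cloud speed. A slow ray stays at the lower end, and the case of equality gives rigidity.

\medskip\noindent\textbf{Prescribed jump times.}
Let $\beta>q/m$. A particle above $a(\beta n)$ can move gradually to any ratio $r\in(q,Q)$, with probability bounded away from zero. We estimate this probability with the offspring generating function, so no second moment is needed. This gives all the lower bounds on $\cS^+$.

\medskip\noindent\textbf{Shadows.}
Given a rigid ray, enlarge its $i$th large mark by an amount of order $R^i$, where $R$ slightly exceeds $q$, and insert a waiting period of order $R^i$ after it. Keep all other displacements. We call the result the shadow of the ray. Branching during each waiting period pays for the next enlargement, so only the first enlargement has a price, and that price is a constant factor. The shadow stays alive and eventually exceeds $a(\beta n)$. Thus a slowly surviving process would have infinitely many chances, of size bounded below, to become fast.

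\medskip\noindent\textbf{Locking the slow ray.}
For the counterexamples we round the marks up to a sparse set of levels, placed along a sequence of ratio close to $q$. The rounding gives just enough advantage for survival along these levels. A ray that misses a level falls behind, and its deficit then grows faster than its height.

\section{Geometry of alive paths}\label{sec:geometry}

\subsection{Cost and height}

Fix $p'\in(1,p)$. Since $a(2t)\ge2^{p'}a(t)$ for large $t$, there is $C$ such that
\begin{equation}\label{eq:potter}
a(s)\le C(s/t)^{p'}a(t)\qquad\text{for all large $t$ and }1\le s\le t .
\end{equation}
In particular $t=o(a(t))$. For fixed $k$, locally uniformly in $z\in(0,\infty)^k$,
\begin{equation}\label{eq:finite}
\ainv\Bigl(\sum_{i=1}^ka(z_in)+O(n)\Bigr)=(\|z\|_p+o(1))\,n .
\end{equation}
Indeed, if $p<\infty$ the argument of $\ainv$ is asymptotic to $\|z\|_p^p\,a(n)$. If $p=\infty$ it lies between $\frac12a(\|z\|_\infty n)$ and $(k+1)a(\|z\|_\infty n)$. In both cases \eqref{V} gives \eqref{eq:finite}, and monotonicity gives the uniformity.

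\begin{lemma}\label{lem:sum}
Fix $B<\infty$. Uniformly over $y_0,\dots,y_n\ge0$ with $\sum_jy_j\le Bn$,
\[
\ainv\Bigl(\sum_{j=0}^na(y_j+1+\log n)\Bigr)\le\|y\|_p+o(n).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $0<\eta<\varepsilon/2$. By \eqref{eq:potter}, the terms with $y_j\le1+\log n$ contribute at most $(n+1)a(2+2\log n)=o(a(\varepsilon n))$. The terms with $1+\log n<y_j\le\eta n$ contribute at most
\[
\sum a(2y_j)\le C\,(2\eta/\varepsilon)^{p'-1}(2B/\varepsilon)\,a(\varepsilon n).
\]
For small $\eta$ and large $n$, the two groups together give at most $a(\varepsilon n)$. At most $B/\eta$ terms remain, so \eqref{eq:finite} yields the bound $\|y\|_p+\varepsilon n+o(n)$.
\end{proof}

The \emph{cost} of a path is $C_n=Z_1+\dots+Z_n$.

\begin{lemma}\label{lem:cost}
Almost surely, $C_n\le n+o(n)$ uniformly over the vertices of generation $n$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $\theta\in(1/(1+\varepsilon),1)$. Since $\P(T\ge k)=\Fbar(a(k))$, \eqref{C2} gives $\E\mu^{\theta T}<\infty$. Hence $\E\mu^{\theta Z_j}\to1$ and $\E\mu^{\theta C_n}=\mu^{o(n)}$. The expected number of vertices of generation $n$ with $C_n>(1+\varepsilon)n$ is at most $\mu^{n-\theta(1+\varepsilon)n+o(n)}$, which is summable.
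\end{proof}

The rest of this section is deterministic, on the event of Lemma~\ref{lem:cost}. For $\beta\in(0,\infty]$, define the \emph{height with cap $\beta$} by
\[
Y_0=0,\qquad Y_n=\min\bigl\{\|(Y_{n-1},Z_n)\|_p,\ \beta n\bigr\}.
\]
It is nondecreasing, and $Y_n-Y_{n-1}\le Z_n$, so $Y_n\le C_n$. The cap accounts for large jumps that are cancelled by negative ones. We claim that
\begin{equation}\label{eq:height}
\ainv(S_n)\le Y_n+o(n)
\end{equation}
in two situations: for $\beta=\infty$, uniformly over generation $n$; and for $\beta<\infty$, along any ray with $\limsup_n\ainv(S_n)/n\le\beta$.

In the first situation $Y_n=\|(Z_1,\dots,Z_n)\|_p$, and Lemma~\ref{lem:sum} applies because $X_j\le a(Z_j+1+\log n)$ for $j\le n$. In the second, induction gives
\[
Y_n=\min_{0\le k\le n}\|(\beta k,Z_{k+1},\dots,Z_n)\|_p .
\]
Write $S_n=S_k+X_{k+1}+\dots+X_n$ and apply Lemma~\ref{lem:sum} with $y_0=\ainv(S_k)$, which is at most $\beta k+o(n)$ uniformly in $k\le n$. This proves \eqref{eq:height}.

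When $Y_{n-1}>0$, put $\rho_n=Y_n/Y_{n-1}$. For every cap, if $\rho_n>1$ then
\begin{equation}\label{eq:price}
Z_n\ge\varphi(\rho_n)Y_{n-1}=\chi(\rho_n)(Y_n-Y_{n-1}).
\end{equation}

\begin{lemma}[The ratio of height to cost]\label{lem:ratio}
Let $M>0$ and suppose that $C_n<MY_{n-1}$ for $n_0\le n\le N$. Put $R_n=MY_n/C_n$, so that $1\le\rho_n<R_n\le M$. For $n_0<n\le N$:
\begin{enumerate}
\item if $\psi(R_n)\ge\kappa M$ with $\kappa\ge1$, then $R_{n-1}\ge R_n\rho_n^{\kappa-1}$;
\item if $\psi(R_{n-1})\ge M$, then $R_n\le R_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear if $\rho_n=1$, so let $\rho_n>1$.

(i) We have $\chi(\rho_n)\ge\chi(R_n)=\psi(R_n)/R_n\ge\kappa C_n/Y_n$. By \eqref{eq:price} and Bernoulli's inequality,
\[
1-\frac{C_{n-1}}{C_n}\ge\kappa\Bigl(1-\frac1{\rho_n}\Bigr)\ge1-\rho_n^{-\kappa}.
\]
Hence $R_n/R_{n-1}=\rho_nC_{n-1}/C_n\le\rho_n^{1-\kappa}$.

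(ii) Since $C_{n-1}+Z_n<MY_{n-1}$,
\[
\varphi(\rho_n)\le\frac{Z_n}{Y_{n-1}}\le M\Bigl(1-\frac1{R_{n-1}}\Bigr)\le\varphi(R_{n-1}).
\]
Thus $\rho_n\le R_{n-1}$, and $\chi(\rho_n)\ge\chi(R_{n-1})\ge C_{n-1}/Y_{n-1}$. Now \eqref{eq:price} gives $C_n/Y_n\ge C_{n-1}/Y_{n-1}$.
\end{proof}

\subsection{Upper bounds and rigidity}

\begin{proposition}\label{prop:upper}
Almost surely, every ray of $\T$ has $\liminf_n\ainv(S_n)/n\le1/m_c$. In particular $\P(\cS)=0$ for $m<m_c$. If $m\ge m_c$, then $s_{\rm cloud}\le Q/m$ almost surely on $\cS$.
\end{proposition}

\begin{proof}
Use the cap $\beta=\infty$. Suppose that a ray has $\liminf_n\ainv(S_n)/n>1/M$ with $M<m_c$. Then $C_n<MY_{n-1}$ for large $n$, and $Y_n\to\infty$. Lemma~\ref{lem:ratio}(i) with $\kappa=m_c/M$ gives $R_n\to0$, contradicting $R_n>1$.

Now let $M>m\ge m_c$, $r>Q(M)$ and $\kappa=\psi(r)/M>1$. By \eqref{eq:height}, $Y_n\ge n/m-o(n)$ uniformly over alive vertices. So there is a random $n_0$ such that $C_n<MY_{n-1}$ for $n\ge n_0$ on all alive paths. Suppose that $R_N\ge r$ at an alive vertex of generation $N>n_0$. Backward induction with Lemma~\ref{lem:ratio}(i) shows that $R_n\ge r$ for $n_0\le n\le N$, and that
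\[
M\ge R_{n_0}\ge r\,(Y_N/Y_{n_0})^{\kappa-1}.
\]
Generation $n_0$ is finite, so this is impossible for large $N$. Hence $Y_N\le rC_N/M\le(r/M+o(1))N$ at all alive vertices of generation $N$. Let $r\downarrow Q(M)$ and then $M\downarrow m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix such a ray and use the cap $\beta=q/m$. By \eqref{eq:height},
\begin{equation}\label{eq:corridor}
n/m-o(n)\le Y_n\le qn/m,\qquad\text{so}\qquad\limsup_n\rho_n\le q .
\end{equation}
For $M>m$, Lemma~\ref{lem:ratio} applies from some $n_0$ on. Suppose that $R_n=r<q(M)$ for some $n\ge n_0$. Part (ii) gives $R_k\le r$ for all $k\ge n$. Part (i) with $\kappa=\psi(r)/M>1$ then gives $R_k\to0$, which is impossible. So $R_n\ge q(M)$ for $n\ge n_0$. Letting $M\downarrow m$ and using $m/q=\chi(q)$, we get
\begin{equation}\label{eq:cheap}
C_n\le\chi(q)Y_n+o(n).
\end{equation}

Put $e_j=Z_j-\chi(q)(Y_j-Y_{j-1})$. By \eqref{eq:price} and \eqref{eq:corridor}, $e_j\ge-o(1)(Y_j-Y_{j-1})$, so the negative parts of $e_1,\dots,e_n$ sum to $o(n)$. With \eqref{eq:cheap} this gives $\sum_{j\le n}|e_j|=o(n)$. If $1<r<q$ and $\rho_j\le r$, then $e_j\ge(1-\chi(q)/\chi(r))Z_j$ by \eqref{eq:price}. Therefore
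\begin{equation}\label{eq:small}
\sum_{j\le n,\ \rho_j\le r}Z_j=o(n)\qquad\text{for every }r\in(1,q).
\end{equation}
In particular $\rho_j\to1$ along the indices with $\rho_j\le r$. So the only possible limit points of $(\rho_j)$ are $1$ and $q$.

Let $t_1<t_2<\cdots$ be the indices with $\rho_j>\sqrt q$. There are infinitely many, since otherwise $Y_n\le C_n=o(n)$. As $\rho_{t_i}\to q$, \eqref{eq:corridor} forces $Y_{t_i-1}\sim t_i/m$ and $Y_{t_i}\sim qt_i/m$. Since $e_{t_i}=o(t_i)$, we get $Z_{t_i}\sim(1-1/q)t_i$. By \eqref{eq:small}, $Y_{t_{i+1}-1}-Y_{t_i}=o(t_{i+1})$, whence $t_{i+1}\sim qt_i$. This proves \eqref{eq:rigid1}.

The first relation in \eqref{eq:rigid2} follows from \eqref{eq:height} and the barrier. For the second, note that
\begin{equation}\label{eq:identity}
\bigl\|(1/m,\,1-1/r)\bigr\|_p=\frac{\|(1,\varphi(r))\|_p}m=\frac rm\qquad\text{for }r\in\{q,Q\}.
\end{equation}
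As $S_{t_i}\ge b_{t_i-1}+a(T_{t_i})$, \eqref{eq:finite} gives $\ainv(S_{t_i})\ge(q/m-o(1))t_i$. The reverse bound is the hypothesis.
\end{proof}

\section{Prescribed jump times and the speeds}\label{sec:speeds}

\subsection{Rays with prescribed jump times}

Let $\Phi(s)=1-\E(1-s)^\xi$ for $s\in[0,1]$. If the children of a particle succeed independently with probability $s$, then $\Phi(s)$ is the probability that at least one succeeds. The function $\Phi$ is increasing and concave, with $\Phi(0)=0$ and $\Phi'(0)=\mu$.

Given $\sigma\in(0,1)$, choose $K>0$ with $\mu\P(X\ge-K)>\mu^\sigma$, and put $\Phi_K(s)=\Phi(\P(X\ge-K)s)$. There is $s_*\in(0,1)$ with $\Phi_K(s)\ge\mu^\sigma s$ on $[0,s_*]$. By monotonicity the iterates satisfy
\begin{equation}\label{eq:iterate}
\Phi_K^{\circ d}(s)\ge\min\{s_*,\mu^{\sigma d}s\},\qquad s\in[0,1],\ d\ge0 .
\end{equation}

\begin{lemma}\label{lem:schedule}
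For each $\theta\in(0,1)$ there are $K,d_0,s_*>0$ with the following property. Let $t_0<t_1<\cdots$ be integers with $d_j:=t_j-t_{j-1}\ge d_0$. With probability at least $s_*$, a particle of generation $t_0$ has an infinite line of descent on which $X_{t_j}\ge a(\theta d_j)$ for all $j\ge1$ and all displacements are at least $-K$.
\end{lemma}

\begin{proof}
Take $\sigma\in(\theta,1)$ in \eqref{eq:iterate}. By \eqref{C2} there is $d_0$ such that $a(\theta d)\ge0$ and $\mu^{\sigma d}\Fbar(a(\theta d))\ge1$ for $d\ge d_0$. Fix $J$, and let $P_j$ be the probability that a particle of generation $t_j$ has a line of descent meeting the requirements up to $t_J$. Then $P_J=1$ and
\[
P_{j-1}\ge\Phi_K^{\circ d_j}\bigl(\Fbar(a(\theta d_j))P_j\bigr)\ge\min\{s_*,P_j\}.
\]
So $P_0\ge s_*$. Let $J\to\infty$ and use K\"onig's lemma.
\end{proof}

Let $r>1$, $u>0$, $\theta\in(0,1)$ and $s_k=\lfloor ur^k\rfloor$. A ray has \emph{type} $(r,u,\theta)$ if its displacements are bounded below and $X_{s_k}\ge a(\theta(s_k-s_{k-1}))$ for all large $k$. Apply \eqref{eq:finite} to the last $J$ of these jumps and let $J\to\infty$. By \eqref{eq:geometric}, such a ray satisfies
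\begin{equation}\label{eq:type}
\limsup_n\frac{\ainv(S_n)}n\ge\frac{\theta r}{\psi(r)},\qquad
\liminf_n\frac{\ainv(S_n)}n\ge\frac\theta{\psi(r)} .
\end{equation}

\begin{lemma}[Starting from a high particle]\label{lem:seed}
Let $m>m_c$, $\beta>q/m$, $r\in(q,Q)$, $u>0$ and $\theta\in(0,1)$. There is $s_*>0$ such that, for all large $n$, an alive particle of generation $n$ with position at least $a(\beta n)$ lies on a surviving ray of type $(r,u,\theta)$ with conditional probability at least $s_*$ given $\cF_n$.
\end{lemma}

\begin{proof}
Choose $q<r_0<\min\{r,m\beta\}$ and $r<r_1<Q$. For $x\in[r_0,r_1]$ we have $\psi(x)<m$, that is, $\|(1,m(1-1/x))\|_p>x$. Increasing $\theta$ only strengthens the claim. So by compactness we may assume that, for some $\eta>0$,
\begin{equation}\label{eq:margin}
\bigl\|(1,\theta m(1-1/x))\bigr\|_p>(1+\eta)^2x\qquad\text{for }x\in[r_0,r_1].
\end{equation}

We choose real times $\tau_0=n$ and $\tau_j=x_j\tau_{j-1}$ such that $x_1=r_0$, $x_j\in[r_0,r_1]$, $x_{j+1}\le(1+\eta)x_j$, and $(\tau_j)$ eventually runs through the sequence $(ur^k)$. To do so, first raise the ratio from $r_0$ to $r$ in small steps, reaching a time $\tau$. Take $y\in[1,r)$ with $y\tau\in\{ur^k:k\in\mathbb Z\}$. Make $J$ steps of ratio $ry^{1/J}$, where $r^{1/J}\le\min\{1+\eta,r_1/r\}$, and use the ratio $r$ from then on.

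Apply Lemma~\ref{lem:schedule} with $t_j=\lfloor\tau_j\rfloor$. The resulting ray has the required type, and we check that it survives when $n$ is large. It is alive before $t_1$, because $a(\beta n)-Kt_1\ge b_{t_1}$. Suppose that it is alive before $t_j$. For $t_j\le k<t_{j+1}$ we have $S_k\ge b_{t_j-1}+a(\theta d_j)-Kt_{j+1}$. By \eqref{eq:finite} and \eqref{eq:margin},
\[
\ainv(S_k)\ge\frac{\tau_j}m\bigl((1+\eta)^2x_j-o(1)\bigr)>\frac{t_{j+1}}m,
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $j$. So the ray is alive before $t_{j+1}$.
\end{proof}

\subsection{The speeds and the alive population}

\begin{lemma}\label{lem:population}
Fix $c,\varepsilon>0$. Almost surely, for all large $n$:
\begin{enumerate}
\item if $A_n\ge\mu^{(c+\varepsilon)n}$, then an alive vertex of generation $n$ has a child with displacement at least $a(cn)$;
\item if $A_n\le\mu^{cn}$, then no alive vertex of generation $n$ has a descendant in a generation from $(n,(1+\varepsilon)n]$ with displacement at least $a((c+2\varepsilon)n)$.
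\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\cF_n$. The two statements fail with probability at most
\[
\exp\bigl\{-\P(\xi\ge1)\mu^{(c+\varepsilon)n}\Fbar(a(cn))\bigr\}
\qquad\text{and}\qquad
\varepsilon n\,\mu^{(c+\varepsilon)n}\Fbar\bigl(a((c+2\varepsilon)n)\bigr),
\]
respectively. Both bounds are summable by \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives extinction for $m<m_c$, and $\P(\cS^+)=0$ for $m=m_c$.

\emph{Speeds on $\cS^+$.} Let $m>m_c$. Since $X$ is unbounded above, a particle as in Lemma~\ref{lem:seed} exists with positive probability. For $r\in(q,Q)$ and $\theta$ near $1$ we have $\theta r/\psi(r)>q/m$. So \eqref{eq:type} gives $\P(\cS^+)>0$.

Let $H$ be the event that a surviving ray of a given type $(r,u,\theta)$ exists, where $r\in(q,Q)$. On $\cS^+$ there is a rational $\beta>q/m$ with $M_n\ge a(\beta n)$ infinitely often. Hence $\limsup_n\P(H\mid\cF_n)>0$ on $\cS^+$, and L\'evy's zero--one law shows that $H$ holds almost surely on $\cS^+$. Thus, almost surely on $\cS^+$, surviving rays of all rational types with $r\in(q,Q)$ exist. In \eqref{eq:type} let $\theta\uparrow1$, and let $r\uparrow Q$ or $r\to r_c$. With Proposition~\ref{prop:upper} we obtain $s_{\rm cloud}=s_{\rm burst}=Q/m$ and $s_{\rm sust}=1/m_c$.

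\emph{Speeds on $\cS^-$.} By Theorem~\ref{thm:rigid}, every surviving ray is rigid. So \eqref{eq:rigid2} gives $s_{\rm cloud}=s_{\rm burst}=q/m$ and $s_{\rm sust}=1/m$.

\emph{The population.} Put $N(c)=\|(1/m,c)\|_p$. This function is continuous, and strictly increasing wherever it exceeds $1/m$. If $N(c)>1/m$, then by \eqref{eq:finite} the child in Lemma~\ref{lem:population}(i) is alive for large $n$. Therefore, for large $n$,
\begin{equation}\label{eq:AtoM}
A_n\ge\mu^{(c+\varepsilon)n}\quad\Longrightarrow\quad\ainv(M_{n+1})\ge(N(c)-o(1))\,n .
\end{equation}
By \eqref{eq:identity} and the values of $s_{\rm cloud}$, it follows that $\limsup_n n^{-1}\log_\mu A_n$ is at most $1-1/Q$ on $\cS^+$ and at most $1-1/q$ on $\cS^-$. On $\cS^-$, the matching lower bound follows from Lemma~\ref{lem:population}(ii) at the generations $n=t_i-1$ of a rigid ray.

On $\cS^+$, fix rational $r\in(q,Q)$, $\theta$ and $\varepsilon$. Choose finitely many rational $u$ such that, for every large $n$, one of the numbers $\lfloor ur^k\rfloor$ lies in $(n,(1+\varepsilon)n]$. Lemma~\ref{lem:population}(ii), applied to surviving rays of these types, gives
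\[
\liminf_n\frac{\log_\mu A_n}n\ge\theta\Bigl(1-\frac1r\Bigr)-2\varepsilon .
\]
Hence $n^{-1}\log_\mu A_n\to1-1/Q$. Now \eqref{eq:AtoM} and \eqref{eq:identity} give $\liminf_n\ainv(M_n)/n\ge Q/m$. This completes (i) and (ii).

\emph{The exceptional set.} The events $\cS(m)$ increase with $m$, so $\cS_0=\bigcup_{m'<m}\cS(m')$ has probability $\Theta(m-)$. On $\cS_0$ we have $s_{\rm sust}>1/m$. By (ii), $\P(\cS^-\cap\cS_0)=0$, which gives the inequality in (iii). A monotone function has at most countably many jumps, so $\mathcal E$ is at most countable.

Finally, let $a$ be continuous and $X$ atomless. Almost surely no vertex lies exactly on the barrier. On $\cS^+$ there is a surviving ray with $\liminf_n\ainv(S_n)/n>1/m$, and it lies strictly above $b_n$ for every $n\ge1$. It therefore survives for some $m'<m$. So $\cS^+=\cS_0$ up to a null set, and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
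The upper bounds follow from \eqref{eq:height}, from $Y_n\le C_n\le n+o(n)$, and from Proposition~\ref{prop:upper}. By Lemma~\ref{lem:schedule} and L\'evy's zero--one law, an infinite tree almost surely contains rays of every rational type. In \eqref{eq:type} let $\theta\uparrow1$, and let $r\to\infty$ or $r\to r_c$.
\end{proof}

\section{Instability of slow survival}\label{sec:instability}

In this section $m>m_c$, and Assumptions~\ref{ass:tail} and~\ref{ass:shape} hold.

\subsection{Shadows}

Put $z=1-1/q$ and $\omega=q^{-p}$, so that $\omega=0$ if $p=\infty$. We fix $R>q$ and $\kappa$ such that
\begin{equation}\label{eq:kappa}
\frac{R^2}{R-1}<\kappa<\frac{m(1-\omega)^{1-1/p}}{1-\omega q/R}.
\end{equation}
This is possible. The outer terms agree at $R=q$, because $m=\psi(q)=q^2(1-\omega)^{1/p}/(q-1)$. At $R=q$, the logarithmic derivative of the left term divided by the right term is
\[
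\frac1q\Bigl(\frac1{1-\omega}-\frac1{q-1}\Bigr)=\frac{\psi'(q)}{\psi(q)}<0 .
\]
Next fix $\sigma\in(0,1)$ and $\varepsilon>0$ with $\sigma\kappa(R-1)>(1+\varepsilon)R^2$, and take $K$ and $s_*$ as in \eqref{eq:iterate}. For a large constant $\delta$, define \emph{delays} and \emph{enlargements} by
\[
D_0=0,\quad D_i=\lceil\kappa\delta R^i\rceil\ \ (i\ge1),\qquad
\delta_1=\Bigl\lceil\frac{\delta R}{1-\omega q/R}\Bigr\rceil,\quad\delta_i=\lceil\delta R^i\rceil\ \ (i\ge2).
\]
We take $\delta$ larger than the constant $L$ that Assumption~\ref{ass:tail} gives for $\varepsilon$, and so large that
\begin{equation}\label{eq:pay}
\sigma(D_{i+1}-D_i)\ge(1+\varepsilon)(\delta_{i+2}+1)\qquad\text{for all }i\ge0 .
\end{equation}

Fix a generation $N$. The \emph{big times} of a path are the generations $j>N$ with $T_j\ge zj/2$. In this section they are denoted by $t_1<t_2<\cdots$. Put
\[
y_i=T_{t_i}+1,\qquad G_i=\sum_{j=1}^i\bigl(a(y_j+\delta_j)-a(y_j)\bigr).
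\]
A \emph{state} is a pair consisting of a generation and a position. If a path has length $n\ge N$ and $i$ big times, its \emph{shadow} is the state
\[
(n+D_i,\ S_n+G_i-KD_i).
\]
If $n=t_i$, its \emph{landing state} is $(n+D_{i-1},\ S_n+G_i-KD_{i-1})$. This is the state after the $i$th enlarged jump and before the $i$th waiting period.

\begin{lemma}[The shadow stays alive]\label{lem:gain}
One can choose deterministic $\eta>0$ and $\delta$ so that the following holds for each rigid ray and all sufficiently large $N$, depending on the ray. The index $I=\min\{i\ge1:D_i\ge\eta t_i\}$ is finite, and
\begin{equation}\label{eq:gain}
G_i-KD_i\ge b_{n+D_i}-b_n\qquad\text{for }1\le i\le I,\quad t_i\le n<t_{i+1}.
\end{equation}
\end{lemma}

\begin{proof}
For large $N$, the big times are exactly the times in \eqref{eq:rigid1} that exceed $N$. Since $R>q$, $I$ is finite. For large $N$ we have $D_1<\eta t_1$, and so $D_i\le2R\eta t_i$ for all $i\le I$. Also $\delta_i=O(D_i)$, with a constant independent of $\eta$ and $\delta$. Let $i$ and $n$ be as in \eqref{eq:gain}.

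\emph{Case 1: $p<\infty$.} Here $a$ is almost convex. Put $\dot a(t)=pa(t)/t$. By Lemma~\ref{lem:increments}, $a(t+d)-a(t)\sim d\,\dot a(t)$ as $d\to\infty$ and $d/t\to0$. In this case $o(1)$ denotes terms that can be made arbitrarily small, uniformly in $i$ and $n$, by taking $\eta$ small and $\delta$ large, independently of the ray, and then $N$ large.

Fix $0<\nu<\omega q/R$. Since $\dot a(y_j)/\dot a(y_{j+1})\to q^{1-p}=\omega q$, this ratio is at least $\nu R$ for all $j$ when $N$ is large. By the choice of $\delta_1$,
\begin{align*}
G_i&\ge(1-o(1))\,\dot a(y_i)\sum_{j=1}^i\delta_j(\nu R)^{i-j}\\
&\ge(1-o(1))\,\dot a(y_i)\,\delta R^i\Bigl(\sum_{k=0}^{i-2}\nu^k+\frac{\nu^{i-1}}{1-\nu}\Bigr)
=(1-o(1))\frac{\delta R^i\,\dot a(y_i)}{1-\nu}.
\end{align*}
On the other hand, $n/m\le(q/(mz)+o(1))y_i$, and $q/(mz)=q/\varphi(q)=(1-\omega)^{-1/p}$. Since $\dot a(t)\to\infty$,
\[
b_{n+D_i}-b_n+KD_i\le(1+o(1))\frac{\kappa\,\delta R^i\,\dot a(y_i)}{m(1-\omega)^{1-1/p}} .
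\]
If $\nu$ is close enough to $\omega q/R$, the right inequality in \eqref{eq:kappa} gives \eqref{eq:gain}.

\emph{Case 2: $p=\infty$.} Take $\eta=1$ and put $d=D_i/m$. Now $\kappa<m$, so for large $\delta$ we have $d\le(1-c)\delta_i$, with $c>0$ depending only on $\kappa/m$. The truncated marks up to generation $n$, other than the one at $t_i$, are at most $(1/q+o(1))y_i$ as $N\to\infty$. With $\lambda=q^{-1/2}$, Lemma~\ref{lem:sum} therefore gives
\begin{equation}\label{eq:rest}
b_n\le S_n\le a(y_i)+a(\lambda y_i).
\end{equation}

Suppose first that \eqref{AC} and \eqref{C3} hold, and let $L$ be the constant in \eqref{AC}. Summing \eqref{AC} over the unit intervals to the left of $y_i$ gives
\[
y_i\bigl(a(y')-a(y_i)\bigr)\ge a(y_i)-a(L+1),\qquad y':=y_i+1+L .
\]
Two applications of \eqref{eq:separation} give $a(y_i)>y_i^2\,a(\lambda y_i)$. Hence $a(y')-a(y_i)>a(\lambda y_i)\ge KD_i$ for large $N$. By \eqref{eq:rest}, $n/m<y'$. For large $\delta$ we have $\delta_i\ge d+2L+1$, so \eqref{AC} gives
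\[
G_i\ge\bigl(a(y')-a(y_i)\bigr)+\bigl(a(y'+d+L)-a(y')\bigr)\ge KD_i+b_{n+D_i}-b_n .
\]

Suppose instead that Assumption~\ref{ass:shape}(b) holds. Then
\[
b_{n+D_i}-b_n\le(1+o(1))\bigl(a(y_i+d)-a(y_i)\bigr).
\]
If $n/m\le y_i$ this follows from convexity. Otherwise it follows from the concavity of $\log a$, since $b_n\le(1+o(1))a(y_i)$ by \eqref{eq:rest}. By convexity, the right side is at most $(1-c+o(1))(a(y_i+\delta_i)-a(y_i))$. The slope of $a$ tends to infinity, so $KD_i=o(a(y_i+\delta_i)-a(y_i))$. This proves \eqref{eq:gain}.
\end{proof}

Fix such $\eta$ and $\delta$. Since $R>q$, we can fix $\beta$ with
\[
q<m\beta<\frac{q+\eta}{1+\eta/R}.
\]
Call a path of length $n>N$ \emph{good} if
\begin{enumerate}
\item $n$ is a big time, and the landing state $(n',x')$ satisfies $x'\ge a(\beta n')$;
\item the shadows of its initial segments of lengths $N,\dots,n-1$ lie on or above the barrier.
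\end{enumerate}
Let $W_N$ be the event that some good path in $\T$ passes through an alive vertex of generation $N$.

\begin{lemma}\label{lem:good}
Almost surely on $\cS^-$, $W_N$ holds for all large $N$.
\end{lemma}

\begin{proof}
Take a rigid ray and stop it at $t_I$. Condition (ii) follows from \eqref{eq:gain} and $S_n\ge b_n$. Let $n^*$ be the largest $n<t_{I+1}$ with $b_n\le S_{t_I}$. By rigidity, $n^*=(q+o(1))t_I$ as $N\to\infty$. By \eqref{eq:gain}, the landing position is at least $b_{n^*+D_I}$. The landing generation $n'$ is at most $t_I+D_I/R+1$. Since $D_I/t_I\ge\eta$ and $x\mapsto(q+x)/(1+x/R)$ is increasing, $(n^*+D_I)/n'>m\beta$ for large $N$. This is (i).
\end{proof}

\subsection{Comparison of survival probabilities}

\begin{proposition}\label{prop:compare}
There is $w>0$ such that $\P(\cS^+\mid\cF_N)\ge w\,\P(W_N\mid\cF_N)$ for all large $N$.
\end{proposition}

\begin{proof}
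Let $h(n,x)$ be the probability of fast survival for the killed process started from one particle in the state $(n,x)$, with $h(n,x)=0$ if $x<b_n$. It is nondecreasing in $x$. A particle has finitely many children, so
\begin{equation}\label{eq:h}
h(n,x)=\Phi\bigl(\E h(n+1,x+X)\bigr)\qquad\text{if }x\ge b_n .
\end{equation}
Keeping only displacements that are at least $-K$ and using \eqref{eq:iterate}, we get
\begin{equation}\label{eq:wait}
h(n,x)\ge\min\bigl\{s_*,\ \mu^{\sigma d}h(n+d,x-Kd)\bigr\}.
\end{equation}
Indeed, if the right side is positive, then $x-Kd\ge b_{n+d}$, so none of the retained particles is killed on the way. By Lemma~\ref{lem:seed} and \eqref{eq:type}, after decreasing $s_*$ we also have
\begin{equation}\label{eq:hseed}
h(n,a(\beta n))\ge s_*\qquad\text{for all large }n .
\end{equation}

We use Assumption~\ref{ass:tail} in the following form. If $f\ge0$ is nondecreasing and $k,d\ge L$ are integers, then
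\begin{equation}\label{eq:shift}
\E[f(T);T\ge k]\ge\mu^{-(1+\varepsilon)d}\,\E[f(T+d);T\ge k].
\end{equation}
To see this, write $f(t+d)\1\{t\ge k\}=\sum_{j\ge k}\alpha_j\1\{t\ge j\}$ with $\alpha_j\ge0$. The left side of \eqref{eq:shift} is at least $\sum_j\alpha_j\P(T\ge j+d)$, and the assumption applies to each term.

Fix a large $N$, and $N'>N$. Identify a path with its sequence $\mathbf x$ of displacements. For $\mathbf x$ of length at least $N$, let $g(\mathbf x)$ be the probability that a particle with path $\mathbf x$ has a strict descendant, in a generation at most $N'$, whose path is good. Let $\bar g(\mathbf x)=1$ if $\mathbf x$ is good, and $\bar g(\mathbf x)=g(\mathbf x)$ otherwise. Write $\mathbf xX$ for $\mathbf x$ followed by $X$. For paths shorter than $N'$,
\begin{equation}\label{eq:g}
g(\mathbf x)=\Phi\bigl(\E\bar g(\mathbf xX)\bigr).
\end{equation}
Put $w_i=s_*\mu^{-(1+\varepsilon)(\delta_{i+1}+1)}$. We claim that if $\mathbf x$ has length $n\in[N,N']$, $i$ big times and shadow $(\tilde n,\tilde x)$, then
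\begin{equation}\label{eq:claim}
h(\tilde n,\tilde x)\ge w_i\,g(\mathbf x).
\end{equation}

We argue by backward induction on $n$. For $n=N'$ we have $g=0$. Let $n<N'$. We may assume that $g(\mathbf x)>0$, which forces $\tilde x\ge b_{\tilde n}$. Put $k=\lceil z(n+1)/2\rceil$.

On $\{T<k\}$, the path $\mathbf xX$ is not good, has $i$ big times, and has shadow $(\tilde n+1,\tilde x+X)$. By the induction hypothesis,
\begin{equation}\label{eq:smallstep}
h(\tilde n+1,\tilde x+X)\ge w_i\,\bar g(\mathbf xX)\qquad\text{on }\{T<k\}.
\end{equation}

On $\{T\ge k\}$, the path $\mathbf xX$ has landing state $(\tilde n+1,x')$, where
\[
x'=\tilde x+X+a(T+1+\delta_{i+1})-a(T+1)\le\tilde x+a(T+1+\delta_{i+1}).
\]
We check that $h(\tilde n+1,x')\ge s_*\bar g(\mathbf xX)$. If $\mathbf xX$ is good, this is \eqref{eq:hseed}. If not, its shadow is $(\tilde n+1+d,x'-Kd)$ with $d=D_{i+1}-D_i$. Then \eqref{eq:wait}, the induction hypothesis and \eqref{eq:pay} give
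\[
h(\tilde n+1,x')\ge\min\bigl\{s_*,\ \mu^{\sigma d}w_{i+1}g(\mathbf xX)\bigr\}\ge s_*\,g(\mathbf xX).
\]
Now apply \eqref{eq:shift} to $f(t)=h(\tilde n+1,\tilde x+a(t))$ with the shift $\delta_{i+1}+1$. Since $X\ge a(T)$ on $\{T\ge k\}$,
\begin{equation}\label{eq:bigstep}
\E[h(\tilde n+1,\tilde x+X);T\ge k]\ge w_i\,\E[\bar g(\mathbf xX);T\ge k].
\end{equation}
Together, \eqref{eq:smallstep} and \eqref{eq:bigstep} give $\E h(\tilde n+1,\tilde x+X)\ge w_i\E\bar g(\mathbf xX)$. By concavity $\Phi(w_is)\ge w_i\Phi(s)$, so \eqref{eq:h} and \eqref{eq:g} yield \eqref{eq:claim}.

The shadow of a path of length $N$ is its own final state. So $h(N,S(v))\ge w_0\,g(\mathbf x_v)$ for each vertex $v$ of generation $N$, where $\mathbf x_v$ is its path. Taking products over the alive vertices of that generation,
\[
\P(\cS^+\mid\cF_N)\ge1-\prod_v\bigl(1-w_0\,g(\mathbf x_v)\bigr)\ge w_0\Bigl(1-\prod_v\bigl(1-g(\mathbf x_v)\bigr)\Bigr).
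\]
The last step holds because the middle expression is concave in $w_0\in[0,1]$ and vanishes at $0$. Let $N'\to\infty$. The constant $w=w_0$ does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $H_k=\bigcap_{N\ge k}W_N$. By Proposition~\ref{prop:compare}, $\P(\cS^+\mid\cF_N)\ge w\P(H_k\mid\cF_N)$ for large $N$. L\'evy's zero--one law gives $H_k\subset\cS^+$ up to a null set. By Lemma~\ref{lem:good}, $\cS^-\subset\bigcup_kH_k$ up to a null set. Since $\cS^-$ and $\cS^+$ are disjoint, $\P(\cS^-)=0$.
\end{proof}

\section{Models with slow survival}\label{sec:examples}

We now prove Theorem~\ref{thm:example}. Take $\P(\xi=k)=2^{-k}$ for $k\ge1$. Then $\mu=2$ and
\begin{equation}\label{eq:linfrac}
\Phi^{\circ d}(s)=\frac{2^ds}{1+(2^d-1)s}.
\end{equation}
For $p=\infty$ and $m>4$, the numbers $q<2<Q$ are the roots of $r^2-mr+m$, so $q+Q=qQ=m$.

\subsection{The two models}

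For $m\in E$ and a parameter $c=c(m)\in[1,2]$, define the \emph{levels}
\[
\lambda_i=x_i+\frac{q\sqrt{x_i}}{q-m\sqrt q+m},\qquad x_i=cq^i .
\]
The denominator is positive because $\sqrt q<q$. Direct substitution gives
\begin{equation}\label{eq:levels}
m(\lambda_i-\lambda_{i-1})=\lambda_{i+1}-\sqrt{x_{i+1}} .
\end{equation}
Attach to a level $\lambda$ the interval $J(\lambda)=[\lambda-\sqrt\lambda-3,\lambda]$.

We choose the numbers $c(m)$, and discard finitely many levels for each $m$, so that all the intervals are disjoint and lie in $(1,\infty)$. To do so, treat the elements of $E$ one at a time. The finitely many earlier families have $O(1)$ intervals meeting $[q^i/2,4q^i]$, each of length $O(q^{i/2})$. Also $\partial\lambda_i/\partial c\ge q^i$. So the set of $c$ for which $J(\lambda_i)$ meets an earlier interval has measure $O(q^{-i/2})$. By Borel--Cantelli, almost every $c$ is suitable.

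Let $\tau(t)=\lambda$ if $t\in J(\lambda)$ for some level $\lambda$, and $\tau(t)=t$ otherwise. Then $\tau(t)\sim t$. Let $\P(U\ge t)=2^{-t}$ for $t\ge0$, and put $V=\tau(U)$. The two models are as follows.
\begin{enumerate}[label=(\Alph*)]
\item $a(t)=2^t$ and $X=2^V$.
\item $a(t)=2^t$ outside the intervals, $a$ increases linearly from $2^\lambda-1$ to $2^\lambda$ on $J(\lambda)$, and $X=a(U)$.
\end{enumerate}
In both, $a$ is strictly increasing, $\log_2a(t)\sim t$ and $\log\Fbar(x)\sim-\log x$. So $a(t)/t\to\infty$, and \eqref{C2} and \eqref{C3} hold. The offspring variance is finite, and the left-tail condition holds because $X\ge1$. In (B), $\Fbar(a(t))=2^{-t}$.

Model (A) satisfies \eqref{BJ}. Take an integer $k>m$, and $L$ with $2^{L/m}\ge2k$. On the event in \eqref{BJ}, at least $k$ displacements exceed $b_n/(2n)$, and this has probability at most $2^{-kn/m+o(n)}$.

From now on we use only the following facts, which hold in both models:
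\begin{equation}\label{eq:both}
\max\{1,2^V-1\}\le X\le2^V,\qquad a(t)\ge2^t,\qquad a(\lambda)=2^\lambda\ \text{ at every level }\lambda .
\end{equation}

\subsection{An event of positive probability}

Fix $m\in E$ and a large index $i_0$. Implicit constants below do not depend on $i_0$. Put $t_i=\lfloor m\lambda_{i-1}\rfloor$ and $n_0=t_{i_0}$. We condition on the event that, up to generation $n_0$, the tree is a single path on which every $V_j$ equals $\lambda_{i_0}$. This event has positive probability, and by \eqref{eq:both} the path is alive.

For a level $\lambda$ we have $\P(V=\lambda)\ge2^{-\lambda+\sqrt\lambda+2}$. So \eqref{eq:levels} gives $2^{t_{i+1}-t_i}\P(V=\lambda_{i+1})\ge2$, and by \eqref{eq:linfrac},
\[
\Phi^{\circ(t_{i+1}-t_i)}\bigl(\tfrac12\P(V=\lambda_{i+1})\bigr)\ge\tfrac12 .
\]
As in Lemma~\ref{lem:schedule}, with conditional probability at least $1/2$ there is a ray with $V_{t_i}=\lambda_i$ for all $i\ge i_0$. This ray survives, since $S_n\ge2^{\lambda_i}\ge b_n$ for $t_i\le n\le t_{i+1}$.

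We also need a sharper form of Lemma~\ref{lem:cost}. Put $\Lambda_j=\max\{1,2^{U_j}j^{-2}(1+U_j)^{-2}\}$, so that $1\le\E\Lambda_j\le1+j^{-2}$. The process
\[
2^{-(n-n_0)}\sum_{|v|=n}\ \prod_{j=n_0+1}^n\Lambda_j(v),\qquad n\ge n_0,
\]
is a submartingale with mean at most $2$. By Doob's inequality, it never exceeds $8$ with conditional probability at least $3/4$. In that case, for every path of length $n$ and every $H\subset\{n_0+1,\dots,n\}$,
\begin{equation}\label{eq:budget}
\sum_{j\in H}\bigl(U_j-2\log_2j-2\log_2(1+U_j)\bigr)\le n-n_0+3 .
\end{equation}
Thus, with conditional probability at least $1/4$, the process survives and \eqref{eq:budget} holds. We work on this event.

\subsection{Surviving rays follow the levels}

Take any surviving ray. Its variables $V_j$ are unbounded. Let $\lambda_{i_0}=y_{i_0}<y_{i_0+1}<\cdots$ be their successive record values, and for $k>i_0$ let $n_k$ be the generation in which $y_k$ first occurs. The ray is alive in generation $n_{k+1}-1$, so \eqref{eq:both} gives $n_{k+1}2^{y_k}\ge2^{(n_{k+1}-1)/m}$. Hence
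\[
n_{k+1}\le my_k+O(\log y_k).
\]
Let $\iota_k=1$ if $y_k$ is a level of any of the families, and $\iota_k=0$ otherwise. Then $y_k-\iota_k(\sqrt{y_k}+3)\le U_{n_k}\le y_k$. Apply \eqref{eq:budget} to the record times. For a large constant $B$ depending only on $m$, the numbers
\[
c_k=m\lambda_{i_0-1}+\sum_{j=i_0+1}^k\bigl(y_j-\iota_j(\sqrt{y_j}+3)-B\log y_j\bigr)
\]
satisfy
\begin{equation}\label{eq:ck}
c_{k+1}\le\min\{n_{k+1},\,my_k\},\qquad k\ge i_0 .
\end{equation}

\begin{lemma}\label{lem:locked}
If $i_0$ is large enough, then $y_k=\lambda_k$ and $c_k=m\lambda_{k-1}+O(k^2)$ for all $k\ge i_0$.
\end{lemma}

\begin{proof}
Define
\[
\ell_k=\lambda_k-y_k,\qquad g_k=m\lambda_{k-1}-c_k,\qquad f_k=Q\ell_k-g_k,\qquad
\pi_k=\sqrt{x_k}-\iota_k(\sqrt{y_k}+3)-B\log y_k .
\]
Here $\ell_k$ is the lag behind the levels, $g_k$ is the cost saved, and $f_k$ is the deficit. We have $\ell_{i_0}=g_{i_0}=0$. By \eqref{eq:levels} and \eqref{eq:ck},
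\begin{equation}\label{eq:rec0}
g_{k+1}=g_k+\ell_{k+1}-\pi_{k+1}\ge m\ell_k .
\end{equation}
Using $m=q+Q$ and $(Q-1)q=Q$, we deduce that
\begin{gather}
\ell_{k+1}-\pi_{k+1}\ge q\ell_k+f_k,\label{eq:rec1}\\
f_{k+1}=(Q-1)\ell_{k+1}+\pi_{k+1}-g_k\ge Q(f_k+\pi_{k+1}).\label{eq:rec2}
\end{gather}

Since $\sqrt{\lambda_k}=\sqrt{x_k}+O(1)$ and $\log\lambda_k=O(k)$,
\[
\pi_k=(1-\iota_k)\sqrt{x_k}+O(k)+O\bigl(|\ell_k|/\sqrt{x_k}\bigr),
\qquad\text{and}\qquad \pi_k\ge-O(k)\ \text{ if }\ell_k\ge0 .
\]
If $\ell_k\ne0$, then either $\iota_k=0$ or, because the intervals are disjoint, $|\ell_k|\ge\sqrt{x_k}$. As $Q>2$, for large $i_0$ it follows that
\begin{align}
\ell_k<0&\quad\Longrightarrow\quad\ell_k-\pi_k\le-\tfrac12\sqrt{x_k}+O(k),\label{eq:ahead}\\
\ell_k>0&\quad\Longrightarrow\quad(Q-1)\ell_k+\pi_k\ge\tfrac12\sqrt{x_k}-O(k).\label{eq:behind}
\end{align}

As long as $\ell_{i_0}=\dots=\ell_k=0$, \eqref{eq:rec0} gives $f_k=-g_k=O(k^2)$. Suppose that $k+1$ is the first index with $\ell_{k+1}\ne0$. By \eqref{eq:rec1} and \eqref{eq:ahead}, $\ell_{k+1}>0$. By \eqref{eq:behind} and the identity in \eqref{eq:rec2}, the statement
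\begin{equation}\label{eq:deficit}
\ell_j\ge0\quad\text{and}\quad f_j\ge\tfrac14\sqrt{x_j}
\end{equation}
holds for $j=k+1$. If it holds for $j$, then \eqref{eq:rec1} and \eqref{eq:ahead} give $\ell_{j+1}\ge0$, and \eqref{eq:rec2} gives
\[
f_{j+1}\ge Q(f_j-O(j))\ge2f_j\ge\tfrac14\sqrt{x_{j+1}} .
\]
So \eqref{eq:deficit} holds for all $j>k$, and $f_j$ grows at least like $2^j$. But $g_{j+1}\ge m\ell_j\ge0$, so $f_{j+1}\le Q\lambda_{j+1}=O(q^j)$. Since $q<2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:locked} and \eqref{eq:ck}, $n_k\ge m\lambda_{k-1}-O(k^2)$. For $n_k\le n<n_{k+1}$, \eqref{eq:both} gives $\ainv(S_n)\le\lambda_k+\log_2n$. Thus, on an event of positive probability, the process survives and $s_{\rm burst}\le q/m<Q/m$. By Theorem~\ref{thm:main}(i), this event is contained in $\cS^-$ up to a null set. So $m\in\mathcal E$ in both models.
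\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

\begin{enumerate}
\item \emph{The size of the calibration error.} Model (A) has $\log_2\Fbar(a(t))=-t+O(\sqrt t)$. For the same barrier, a bounded error excludes slow survival by Theorem~\ref{thm:regular}. We have not determined the smallest error that permits it.

\item \emph{Other scales.} Condition \eqref{V} leaves out the nearly linear scales with $p=1$, and scales whose index oscillates. Our results do not cover these.

\item \emph{Fluctuations.} We have treated only first-order behaviour. It would be interesting to know whether the Gumbel limit of \cite{SR} has an analogue on $\cS^+$ for $p<\infty$, where several jumps contribute to the maximum at leading order.
\end{enumerate}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:calculus}
The functions $\chi$ and $\psi$ have the properties stated after \eqref{eq:psi}, and
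\[
\frac{r\psi'(r)}{\psi(r)}=\frac1{1-r^{-p}}-\frac1{r-1}.
\]
\end{lemma}

\begin{proof}
The limits at $1$ and $\infty$ follow from the definitions and $p>1$. Differentiation gives
\[
\frac{r\chi'(r)}{\chi(r)}=\frac1{1-r^{-p}}-\frac1{1-r^{-1}}<0,
\]
and adding $1$ gives the formula for $\psi$. So $\psi'(r)$ has the sign of $r+r^{-p}-2$. For $p=\infty$ this is $r-2$. For $p<\infty$ it is strictly convex, vanishes at $1$ with slope $1-p<0$, and tends to infinity. In both cases it changes sign exactly once on $(1,\infty)$.
\end{proof}

\begin{lemma}\label{lem:increments}
If $p<\infty$ and \eqref{AC} holds, then $a(t+d)-a(t)\sim pd\,a(t)/t$ as $d\to\infty$ and $d/t\to0$.
\end{lemma}

\begin{proof}
This is the usual monotone density argument. By \eqref{AC}, $a(t+d)-a(t)$ is at least the increment of $a$ over any interval of length $d-L$ starting in $[L,t]$. It is at most the increment over any interval of length $d+L$ starting in $[t,\infty)$. Fix $\lambda\in(0,1)$. Up to a length $o(t)$, each of $[(1-\lambda)t,t]$ and $[t,(1+\lambda)t]$ is tiled by $(1+o(1))\lambda t/d$ such intervals. Summing and using \eqref{V}, we get
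\[
\frac{1-(1-\lambda)^p}\lambda-o(1)\le\frac{a(t+d)-a(t)}{d\,a(t)/t}\le\frac{(1+\lambda)^p-1}\lambda+o(1).
\]
Let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implies}]
Let $c>d>0$. By \eqref{C2} and \eqref{C3}, $\Fbar(a(ct)/t)<\Fbar(a(dt))$ for large $t$. Hence, as in \cite[Lemma~A.1]{SR},
\begin{equation}\label{eq:separation}
a(ct)>t\,a(dt)\qquad\text{for large }t .
\end{equation}
This gives \eqref{V} with $p=\infty$. Assumption~\ref{ass:tail} is immediate from \eqref{CAL}.

It remains to prove \eqref{AC}. Let $L$ be as in \eqref{BJ}. By \eqref{CAL} there is an integer $L'>L$ with $\P(b_{n-L'}\le X<b_{n-L})\ge\mu^{-n/m}$ for large $n$. Choose $K$ with $\P(|X|\le K)\ge\mu^{-1/8}$. Consider the event that $X_1,X_2,X_3\in[b_{n-L'},b_{n-L})$ and $|X_j|\le K$ for $4\le j\le n$. Since $m>4$, its probability is at least $\mu^{-7n/8}$. For large $n$ it therefore cannot be contained in the event in \eqref{BJ}, and so
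\[
b_n>3b_{n-L'}-Kn\ge2b_{n-L'} .
\]
By monotonicity there is $L''$ with $a(t+L'')\ge2a(t)>0$ for $t\ge L''$. For $t\ge u\ge L''$ and $d\ge0$ we conclude that
\[
a(t+d+L'')-a(t)\ge a(t+d)\ge a(u+d)-a(u).\qedhere
\]
\end{proof}

\end{document}
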